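# FINITE-SAMPLE CONFIDENCE SETS CENTERED AT THE JAMES–STEIN ESTIMATOR

Claude

*Autonomous unpublished manuscript*

We prove that recentering the usual confidence ball for a $p$-variate Normal mean at the positive-part James–Stein estimator, with its standard constant $p-2$, strictly increases coverage at every mean. This holds for all $p\ge3$ and all levels up to 99%, and the radius can also be reduced. For all sufficiently large $p$, we prove the conjecture of Casella and Hwang that their empirical Bayes ball dominates the usual one. We also find, to second order, the smallest radius and the largest shrinkage constant that permit domination. The proofs use the loss as a pivot and compare its law with the chi-squared law.

**1. Introduction.** Let $X\sim N_p(\theta,I)$ with $p\ge3$. The usual $1-\alpha$ confidence set for $\theta$ is the ball with center $X$ and radius $c$, where $\mathsf P\{\chi^2_p>c^2\}=\alpha$. Stein (1962) argued heuristically that shrinking the center should improve coverage, and Brown (1966) and Joshi (1967) proved that the usual set is inadmissible. Hwang and Casella (1982, 1984) gave the first explicit improvement. They showed that the center $(1-a/\|X\|^2)_+X$ increases coverage when $0<a\le a_0(p,c)$. However, $a_0$ is smaller than $p-2$. For the standard choice $a=p-2$, the evidence has been numerical.

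Less is known about reducing the radius. Shinozaki (1989) and Tseng and Brown (1997) constructed valid sets of smaller volume, but these are not balls. Casella and Hwang (1983) proposed a smaller ball, centered at the estimator with $a=p-2$, and conjectured from computations that it dominates the usual set except in low dimensions. Samworth (2005) and Abeysekera and Kabaila (2017) proposed other radii, again checking minimum coverage numerically. See Casella and Hwang (2012) for a review.

We approach both problems through the method that Genovese and Wasserman (2005) apply to wavelet regression, which goes back to Stein (1981), Beran (1995) and Beran and Dümbgen (1998). One takes the loss minus its unbiased estimate as a pivot and inverts it. A Gaussian limit for the pivot gives coverage $1-\alpha+o(1)$. This does not give domination, because the margin over $1-\alpha$ vanishes as $\|\theta\|\to\infty$ and the sign of the error decides the question. We determine the sign as follows:

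1. Condition on the direction of $X$. The pivot is then the usual chi-squared pivot plus a multiple of the conditional score of $\|X\|^2$.
2. Use the convexity of this score to reflect the points lost by recentering onto more likely points that are gained. With an additional estimate for small $p$, this settles the fixed-radius problem.
3. For smaller radii and $\|\theta\|^2/p$ large, expand the coverage with a remainder that is uniform in $p$.
4. For $\|\theta\|^2/p$ bounded, use the Gaussian limit of the pivot, which there leaves a positive margin.

Section 2 introduces the pivot. Section 3 states the results for fixed radius and Section 4 those for variable radius. Section 5 treats subspaces and linear functionals. The proofs are collected in Section 6, and Section 7 describes what remains open.

**2. The James–Stein pivot.** Write $X=\theta+Z$, $t=\|\theta\|$ and $q=p-2$. For $a>0$, define

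$$b=\min\{1,a/\|X\|^2\},\qquad \hat\theta_a=(1-b)X,\qquad L=\|\hat\theta_a-\theta\|^2,\qquad S=p-(2q-a)b.$$

On $\{\|X\|^2>a\}$, $S$ is Stein's unbiased risk estimate, and we have extended it continuously. Since $\hat\theta_a-\theta=(1-b)Z-b\theta$,

$$L=(1-b)\|Z\|^2+b\{t^2-(\|X\|^2-a)_+\}.\tag{1}$$

Expanding $\|X\|^2$ shows that the pivot is

$$L-S=(1-2b)(\|Z\|^2-p)-2b\langle\theta,Z\rangle-4b-(a-\|X\|^2)_+.\tag{2}$$

Now let $R=\|X\|$ and $m=\langle\theta,X/R\rangle$. Given $X/R$, the densities of $R$ and $R^2$ are proportional to $g$ and $e^\ell$, respectively, where

$$g(r)=r^{q+1}e^{-(r-m)^2/2},\qquad \ell(s)=\frac q2\log s-\frac{(\sqrt s-m)^2}{2}.\tag{3}$$

On $\{R^2>a\}$, equation (2) becomes

$$L-S=\|Z\|^2-p+4a\,\ell'(R^2),\qquad \ell'(s)=\frac q{2s}+\frac m{2\sqrt s}-\frac12.\tag{4}$$

We say that a confidence set has *higher coverage* if it contains $\theta$ with probability strictly greater than $1-\alpha$ for every $\theta\in\mathbb R^p$. We write $F_p,f_p$ for the $\chi^2_p$ distribution function and density, $\Phi,\phi$ for their standard Normal counterparts, and $z=\Phi^{-1}(1-\alpha)$. For fixed $\alpha$, as $p\to\infty$,

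$$\frac{c^2-p}{\sqrt{2p}}\to z,\qquad \sqrt{2p}\,f_p(c^2)\to\phi(z).\tag{5}$$

**3. Confidence sets with fixed radius.** Let

$$\mathcal C_a=\{\theta:\|\hat\theta_a-\theta\|\le c\}.$$

THEOREM 3.1 (The standard constant). *Let $p\ge3$, $0<a\le p-2$ and $0<c^2\le3(p+1)$. Then $\mathcal C_a$ has higher coverage. The condition on $c$ holds for every $p\ge3$ whenever $1-\alpha\le0.99$.*

REMARK 3.1. Some bound on the level is necessary; compare Brown and Hwang (1989). If $t>c$, the set misses $\theta$ whenever $\|X\|^2\le a$. Fix $p$ and $a$ and take $c$ large. As $t\downarrow c$, the probability of this event is at least a constant times $e^{-(c-\sqrt a/4)^2/2}$, whereas $\alpha=O(c^{p-2}e^{-c^2/2})$.

The same argument reaches constants larger than $p-2$. Define

$$\bar y=\begin{cases}2c/\sqrt a,& a\le c^2,\\ 1+c^2/a,& a>c^2.\end{cases}\tag{6}$$

THEOREM 3.2 (Larger constants). *Let $p\ge3$ and $a,c>0$. If $2q\log\bar y\ge a(\bar y-1)$, then $\mathcal C_a$ has higher coverage.*

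At the 95% level this allows $a\le9$ when $p=10$, $a\le29$ when $p=25$ and $a\le140$ when $p=100$. In point estimation the largest constant that gives domination is $2(p-2)$. For confidence sets it is smaller by a term of order $\sqrt p$.

THEOREM 3.3 (The largest constant). *Fix $0<\alpha<1/2$, and let $a^*_p$ be the supremum of those $a$ for which $\inf_\theta\mathsf P\{\theta\in\mathcal C_a\}\ge1-\alpha$. Then*

$$a_p^*=2p-(\sqrt3-1)\,z\sqrt{2p}+o(\sqrt p).$$

**4. Confidence sets with variable radius.** In this section $a=q$, so that $S=p-qb$. Note that $b>0$ for every $X$.

THEOREM 4.1 (Every dimension). *Let $p\ge3$ and $0<c^2\le3(p+1)$. There is $\tau_0>0$ such that, for $0<\tau\le\tau_0$, the ball $\{\theta:\|\hat\theta_q-\theta\|^2\le c^2-\tau b\}$ has higher coverage.*

For large $p$ we can say how far the radius may be reduced. Given a continuous function $\psi:[0,1]\to(0,\infty)$, inverting the pivot gives

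$$\mathcal D_\psi=\{\theta:\|\hat\theta_q-\theta\|^2\le S+(c^2-p)\psi(b)\}.\tag{7}$$

Let $\kappa(b)=\sqrt{b^2+(1-b)^2}$. Then $\kappa(0)=1$ and $\kappa'(0)=-1$.

THEOREM 4.2 (The smallest radius). *Fix $0<\alpha<1/2$.*

(i) *Suppose that $\psi(0)=1$, that $\psi$ has a finite derivative $\psi'(0)>-1$, and that $\psi>\kappa$ on $(0,1]$. Then there is $p_0$ such that, for all $p\ge p_0$, $\mathcal D_\psi$ has higher coverage and its radius is less than $c$ for every $X$.*

(ii) *If $\psi(\beta)<\kappa(\beta)$ for some $\beta\in[0,1]$, then $\limsup_{p\to\infty}\inf_\theta\mathsf P\{\theta\in\mathcal D_\psi\}<1-\alpha$.*

Part (i) applies to $\psi(b)=\kappa(b)+\eta b$ for every $\eta>0$. Thus $\kappa$ is the boundary for domination in the family (7).

REMARK 4.1. The variance function $\kappa^2$ appears in Beran (1995), who obtains asymptotically correct coverage. What is new in (i) is that the coverage inequality has no error term and holds on all of $\mathbb R^p$.

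The ball of Casella and Hwang (1983) is

$$\mathcal E=\{\theta:\|\hat\theta_q-\theta\|^2\le M(c^2-p\log M)\},\qquad M=1-\frac{q}{\max\{\|X\|^2,c^2\}}.$$

THEOREM 4.3 (Empirical Bayes ball). *For every $0<\alpha<1/2$ there is $p_0$ such that, for all $p\ge p_0$, $\mathcal E$ has higher coverage and its radius is less than $c$ for every $X$.*

REMARK 4.2. A lower bound on $p$ is to be expected. At the 95% level, the computations of Abeysekera and Kabaila (2017) give minimum coverage below $0.95$ for $3\le p\le6$.

**5. Subspaces and functionals.** In regression one often leaves some coefficients unshrunk, such as the coarse coefficients of a wavelet expansion. Let $\Pi$ be an orthogonal projection of rank $k\ge3$ and put

$$\tilde\theta=(I-\Pi)X+\Big(1-\frac{k-2}{\|\Pi X\|^2}\Big)_+\Pi X.$$

Centers of this type were studied by Casella and Hwang (1987).

COROLLARY 5.1. *If $0<c^2\le3(k+1)$, then for every $\theta$,*

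$$\mathsf P\{|\langle h,\tilde\theta-\theta\rangle|\le c\|h\|\text{ for all }h\in\mathbb R^p\}>1-\alpha.$$

PROOF. The event is $\{\|\tilde\theta-\theta\|\le c\}$. Condition on $(I-\Pi)Z$. Whenever $c^2-\|(I-\Pi)Z\|^2$ is positive, apply Theorem 3.1 in dimension $k$ with this squared radius. □

**6. Technical results.** We study the event $\{L+\tau b\le c^2\}$, where $0\le\tau<c^2$. Small means are handled by the next lemma, whose case $\tau=0$ goes back to Hwang and Casella (1982).

LEMMA 6.1. *If $t^2\le c^2-\tau$, then $\mathsf P\{L+\tau b\le c^2\}>1-\alpha$ for every $a>0$.*

PROOF. By (1),

$$L+\tau b\le(1-b)\|Z\|^2+bc^2-b(\|X\|^2-a)_+,$$

so the event contains $\{\|Z\|\le c\}$. It is enough to show that it also contains a neighborhood of some point of the sphere $\|x-\theta\|=c$. At a point of the sphere with $\|x\|^2>a$, we have $L+\tau b<c^2$. Near a point with $\|x\|^2<a$, we have $L+\tau b=t^2+\tau\le c^2$. If neither kind of point exists, then $\theta=0$ and $L+\tau b=\tau<c^2$ on the sphere. Since $L+\tau b$ is continuous in $X$, the claim follows in each case. □

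6.1. *The pivot along a ray.* Suppose that $t\ge c$. As in Hwang and Casella (1984), we work in polar coordinates. They differentiate the coverage with respect to $a$; we compare the two acceptance intervals directly. We have

$$\|Z\|^2=(R-m)^2+t^2-m^2,\qquad L=(R-a/R-m)^2+t^2-m^2,$$

the second identity holding when $R^2>a$. A direction contributes to $\mathsf P\{\|Z\|\le c\}$ only if $m>0$ and $c^2-t^2+m^2>0$. Such directions have positive probability. Fix one, and define

$$w=\sqrt{c^2-t^2+m^2},\qquad d_\pm=m\pm w,\qquad \rho_\pm=\frac{d_\pm+\sqrt{d_\pm^2+4a}}2.$$

Then $0<w\le\min(m,c)$, $\rho_\pm\ge\sqrt a$ and $\rho_\pm-a/\rho_\pm=d_\pm$. On this ray, $\|Z\|\le c$ exactly when $d_-\le R\le d_+$, and $L<c^2$ when $\rho_-<R<\rho_+$. Our goal is therefore

$$\int_{\rho_-}^{\rho_+}g>\int_{d_-}^{d_+}g.\tag{8}$$

The rest of this subsection uses only $0<w\le\min(m,c)$ and the definitions of $d_\pm$ and $\rho_\pm$.

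Put $y=d_+/\rho_-$. Since $d_+=\rho_--a/\rho_-+2w$,

$$y=1+\frac{2w}{\rho_-}-\frac a{\rho_-^2}\le\max_{0\le u\le1}\Big(1+\frac{2cu}{\sqrt a}-u^2\Big)=\bar y.\tag{9}$$

Also,

$$(d_+-m)^2-(\rho_--m)^2=(d_+-\rho_-)(\rho_--d_-)=a(y-1).\tag{10}$$

Let $\Lambda(y)=\log y/(y-1)$, with $\Lambda(1)=1$. This function is strictly decreasing on $(0,\infty)$.

LEMMA 6.2 (Reflection). *If $\Lambda(y)\ge a/(2q)$, then* (8) *holds.*

PROOF. Let $s_1\le s_2$ be the numbers $d_+^2$ and $\rho_-^2$ in increasing order, and let $\mu$ be their average. Substitute $s=r^2$ and cancel any overlap. Then (8) becomes

$$\int_{s_2}^{\rho_+^2}e^{\ell}>\int_{d_-^2}^{s_1}e^{\ell}.$$

Because $\rho_\pm^2-d_\pm^2=2a-a^2/\rho_\pm^2$, we have $\rho_+^2-d_+^2\ge\rho_-^2-d_-^2$, that is, $\rho_+^2\ge2\mu-d_-^2$. Hence reflection about $\mu$ maps the nondegenerate interval $[d_-^2,s_1]$ into $[s_2,\rho_+^2]$. It remains to show that $\ell(\mu+x)>\ell(\mu-x)$ for $x_0<x<\mu$, where $x_0=(s_2-s_1)/2$.

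Since $m>0$, the score $\ell'$ in (4) is strictly convex. Its average over $[\mu-x,\mu+x]$ is therefore strictly increasing in $x$. By (3) and (10), the average at $x=x_0$ is

$$\frac{\ell(d_+^2)-\ell(\rho_-^2)}{d_+^2-\rho_-^2}=\frac{q\Lambda(y)-a/2}{\rho_-^2(y+1)}\ge0.$$

When $y=1$, the left side is read as $\ell'(\mu)$, and the identity follows from $2w=a/\rho_-$. Thus the average is positive for $x>x_0$, as required. □

For large $y$ we use exponential bounds instead. Define

$$\Psi(y)=y^{q+1}e^{-a(y-1)/2}\big(1-e^{-a(y-1)/(2y)}\big)\Big(1+\frac{y-1}{2c^2}\Big).$$

LEMMA 6.3. *If $a\le q$, $y>1$ and $\Psi(y)>1$, then* (8) *holds.*

PROOF. We must show that $I_+=\int_{d_+}^{\rho_+}g$ exceeds $I_-=\int_{d_-}^{\rho_-}g$. For $0\le x\le\rho_+-d_+=a/\rho_+$,

$$\log\frac{g(d_++x)}{g(d_+)}\ge\frac{(q+1)x}{\rho_+}-wx-\frac{x^2}2\ge-wx.$$

Moreover, $2w=d_+-d_-\ge\rho_+-\rho_-$, so $2w/\rho_+\ge1-1/y$. It follows that

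$$I_+\ge\frac{g(d_+)}w\big(1-e^{-aw/\rho_+}\big)\ge\frac{g(d_+)}w\big(1-e^{-a(y-1)/(2y)}\big).$$

The function $\log g$ is concave, and its derivative at $\rho_-$ is

$$k=w+\frac{q+1-a}{\rho_-}\ge w\Big(1+\frac1{w\rho_-}\Big)\ge w\Big(1+\frac{y-1}{2c^2}\Big).$$

The last step uses $w\le c$ and $2w/\rho_-\ge y-1$, which follows from (9). Hence $I_-\le g(\rho_-)/k$. By (10), $g(d_+)/g(\rho_-)=y^{q+1}e^{-a(y-1)/2}$. Combining these bounds gives $I_+/I_-\ge\Psi(y)$. □

LEMMA 6.4. *If $0<a\le q$ and $c^2\le3q+9$, then* (8) *holds.*

PROOF. Here $c$ serves only as an upper bound for $w$, so we may take $c^2=3q+9$. Then $\bar y=2c/\sqrt a$. Let $y_0$ solve $\Lambda(y_0)=a/(2q)$. Since $\log3.5>1.25$, we have $y_0>3.5$. Lemma 6.2 covers $y\le y_0$, so suppose that $y_0<y\le\bar y$. Each factor of $\Psi$ is log-concave on $(1,\infty)$. By Lemma 6.3, it suffices to show that $\Psi(y_0)>1$ and $\Psi(\bar y)>1$.

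At $y_0$ we have $a(y_0-1)/2=q\log y_0$. With $x=(\log y_0)/y_0\le1/e$, this gives

$$\Psi(y_0)\ge y_0(1-e^{-x})\ge(1-x/2)\log y_0>1.25\Big(1-\frac1{2e}\Big)>1.$$

At $\bar y$, substitute $a=4c^2/\bar y^2$ and put $x=2c^2(\bar y-1)/\bar y^3$. Then

$$\Psi(\bar y)=\bar y^{\,q-1}\cdot e^{-2c^2(\bar y-1)/\bar y^2}\cdot2c^2\Big(1-\frac1{\bar y}\Big)\cdot\frac{1-e^{-x}}x\cdot\Big(1+\frac{\bar y-1}{2c^2}\Big).$$

All five factors are nondecreasing in $\bar y\ge2$. The worst case is thus $a=q$, for which $\bar y^2=12+36/q$. For $q=1,2,3$, direct evaluation at $\bar y^2=48,30,24$ shows that $\Psi(\bar y)$ exceeds $1.07$, $1.19$ and $1.28$, respectively.

For $q\ge4$, let $h(v)=(\sqrt v-1-\log v)/2$. Then $h(12)<0$ and $h'(v)=1/(4\sqrt v)-1/(2v)\le1/32$. Hence $qh(\bar y^2)\le9/8$, and

$$\Psi(\bar y)\ge e^{-9/8}\,\bar y\,\big(1-e^{-q(1-1/\bar y)/2}\big).$$

If $4\le q\le9$, then $\bar y\ge4$ and the last two factors have product at least $4(1-e^{-3/2})>3.1$. If $q\ge10$, then $\bar y>3.4$ and the product is at least $3.4(1-e^{-7/2})>3.1$. Since $e^{9/8}<3.09$, the lemma follows. □

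6.2. *Large means.* For fixed $p$, expansions like the next one appear in Berger (1980) and Hwang and Casella (1984). We need a remainder that is uniform in $p$.

LEMMA 6.5. *For each $K\ge1$ there are $\varepsilon_0,C>0$, depending only on $K$, with the following property. Suppose that*

$$p\ge3,\quad p/K\le c^2\le Kp,\quad 0<a\le Kp,\quad 0\le\tau<c^2,\quad |2c^2-a-\tau|\le K\sqrt p,$$

*and that $\varepsilon=p/t^2\le\varepsilon_0$. Then $b\le C\varepsilon$ on $\{L+\tau b\le c^2\}$, and*

$$\left|\mathsf P\{L+\tau b\le c^2\}-(1-\alpha)-f_p(c^2)\frac a{t^2}\Big(\frac{c^2(2q-a)}p-\tau\Big)\right|\le C\varepsilon^{3/2}.\tag{11}$$

PROOF. All implied constants depend only on $K$, and $\varepsilon_0$ is taken small. Let

$$v=2c^2-a-\tau,\qquad D=t^2-c^2+\tau=t^2(1+O(\varepsilon))>0.$$

Put $r=\|Z\|$, $u=\langle\theta,Z\rangle/(tr)$ and $\Delta=r^2-c^2$. The variables $r$ and $u$ are independent, $\mathsf Eu=0$ and $\mathsf Eu^2=1/p$. Each moment of $\xi=1+\sqrt p|u|$ is bounded uniformly in $p$.

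First we describe the event. It fails if $\|X\|^2\le a$. Otherwise, by (1), it is equivalent to $(\|X\|^2-a)(a-\Delta)\ge aD$, which forces $\Delta<a$. Whenever $\Delta\le a$, we have $\|X\|^2=t^2(1+O(\sqrt\varepsilon))$, so that $\|X\|^2>a$ and $b=O(\varepsilon)$. On this range the event is

$$\Delta\le\frac{aY}{D+Y},\qquad\text{where } Y=\|X\|^2-a-D=2tru+\Delta+v.\tag{12}$$

Fix $u$ and let $r$ vary in $[0,\sqrt{c^2+a}]$. Then $Y/D=O(\sqrt\varepsilon)$. The right side of the inequality in (12) is less than $a$ and is $O(p\sqrt\varepsilon)$, and its derivative in $r$ is $O(\sqrt{p\varepsilon})$. The left side minus the right side is therefore negative on $[0,c/2]$, strictly increasing thereafter, and positive at the right endpoint. So the event is $\{r\le r(u)\}$ for a unique root $r(u)\ge c/2$. From now on $r$, $\Delta$ and $Y$ are evaluated at this root. The probability in (11) is $\mathsf EF_p(c^2+\Delta)$.

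Next we expand $\Delta$. Since $t|u|\le\xi/\sqrt\varepsilon$, equality in (12) gives $\Delta=O(\varepsilon|Y|)$ and $|Y|\le|\Delta|+O(\sqrt{p/\varepsilon}\,\xi)$. Hence

$$\Delta=O(\sqrt{p\varepsilon}\,\xi),\qquad Y=O(\sqrt{p/\varepsilon}\,\xi).$$

Using $r=c+\Delta/(2c)+O(\Delta^2/c^3)$, we obtain

$$Y=2tcu+\frac{tu\Delta}c+v+O(\sqrt{p\varepsilon}\,\xi^3),\qquad \Delta=\frac{aY}{t^2}-\frac{aY^2}{t^4}+O(\sqrt p\,\varepsilon^{3/2}\xi^3).\tag{13}$$

In particular, $Y=2tcu+O(\sqrt p\,\xi^3)$ and $\Delta=2acu/t+O(\sqrt p\,\varepsilon\xi^3)$. These imply

$$\frac{tu\Delta}c=2au^2+O(\sqrt\varepsilon\,\xi^4),\qquad Y^2=4t^2c^2u^2+O(p\varepsilon^{-1/2}\xi^4).$$

Substitution in (13) yields

$$\Delta=\frac{2acu}t+\frac a{t^2}(v+2au^2-4c^2u^2)+O(\sqrt p\,\varepsilon^{3/2}\xi^4).$$

Consequently $\mathsf E|\Delta|^3=O((p\varepsilon)^{3/2})$, and

$$\mathsf E\Delta=\frac a{t^2}\Big(v+\frac{2a-4c^2}p\Big)+O(\sqrt p\,\varepsilon^{3/2}),\qquad \mathsf E\Delta^2=\frac{4a^2c^2}{pt^2}+O(p\varepsilon^{3/2}).$$

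Finally, $f_p^{(j)}=O(p^{-(j+1)/2})$ on $[p/(4K),\infty)$ for $j=0,1,2$. For $p\ge8$ this follows by Fourier inversion, since the characteristic function has modulus $(1+4s^2)^{-p/4}\le(1+ps^2/2)^{-2}$. For $p<8$ it follows from the formula for $f_p$. Also, $f_p'(c^2)=-f_p(c^2)(c^2-q)/(2c^2)$. Taylor's theorem now gives

$$\mathsf EF_p(c^2+\Delta)=1-\alpha+f_p(c^2)\frac a{t^2}\Big(v+\frac{2a-4c^2-a(c^2-q)}p\Big)+O(\varepsilon^{3/2}).$$

The expression in large parentheses equals $c^2(2q-a)/p-\tau$. □

6.3. *The limit of the pivot.* For $a=q$, the following limit is the one used by Beran (1995).

LEMMA 6.6. *Let $p\to\infty$ with $t^2/p\to s\in[0,\infty)$ and $a/p\to\gamma\in(0,1+s]$. Put*

$$\beta=\frac{\gamma}{1+s},\qquad\sigma^2=(1-2\beta)^2+2\beta^2s,$$

*and suppose that $\sigma>0$. Then $b\to\beta$ in probability. For any random variables $x_p$ converging in probability to a constant $x$,*

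$$\liminf_{p\to\infty}\mathsf P\{L-S\le x_p\sqrt{2p}\}\ge\Phi(x/\sigma).$$

*If $\beta<1$, the probability converges to $\Phi(x/\sigma)$.*

PROOF. We have $\|X\|^2/p\to1+s$ in probability, so $b\to\beta$. Rotate so that $\langle\theta,Z\rangle=tZ_1$. The pair $((\|Z\|^2-p)/\sqrt{2p},Z_1)$ converges in law to two independent standard Normals. The sum of the first three terms in (2), divided by $\sqrt{2p}$, therefore converges to $N(0,\sigma^2)$. The last term is nonpositive, and if $\beta<1$ it vanishes with probability tending to one. □

6.4. *Proofs of main theorems.*

PROOF OF THEOREMS 3.1 AND 3.2. Lemma 6.1 covers $t\le c$. Let $t\ge c$. Under the assumptions of Theorem 3.1, inequality (8) follows from Lemma 6.4, since $3(p+1)=3q+9$. Under those of Theorem 3.2, it follows from Lemma 6.2, since (9) gives $\Lambda(y)\ge\Lambda(\bar y)\ge a/(2q)$. Integrating over directions, we obtain

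$$\mathsf P\{\|X\|^2>a,\ L<c^2\}>1-\alpha\qquad\text{for all }t\ge c.\tag{14}$$

It remains to check the statement about levels. Chernoff's bound gives

$$\mathsf P\{\chi_p^2>3p+3\}\le(3+3/p)^{p/2}e^{-p-3/2}\le e^{-1}(\sqrt3/e)^p,$$

which is below $0.01$ for $p\ge9$. For $p=3,\ldots,8$, the 99% quantiles are at most $11.35$, $13.28$, $15.09$, $16.82$, $18.48$ and $20.10$. Each is less than $3p+3$. □

PROOF OF THEOREM 3.3. Put $a=2q-x\sqrt{2p}$, and first let $x>(\sqrt3-1)z$. Lemma 6.1 covers $t\le c$. By (5), Lemma 6.5 applies with $\tau=0$ and a fixed $K$ for all large $p$. The coefficient of $\varepsilon$ in the expansion of the coverage tends to $2x\phi(z)>0$. Hence there is a constant $H$ such that, for all large $p$, the coverage exceeds $1-\alpha$ whenever $t^2\ge Hp$.

Suppose that higher coverage fails for infinitely many $p$. Along a subsequence, the offending means then satisfy $t^2/p\to s\in[1,H]$. Apply Lemma 6.6 with $\gamma=2$, so that $\beta\in(0,1]$ and $\sigma^2=1+2\beta^2$. Since $c^2-S=c^2-p+xb\sqrt{2p}$, the lower limit of the coverage is at least

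$$\Phi\Big(\frac{z+x\beta}{\sqrt{1+2\beta^2}}\Big).$$

By convexity, $\sqrt{1+2\beta^2}\le1+(\sqrt3-1)\beta$. The display thus exceeds $\Phi(z)=1-\alpha$, a contradiction.

Now let $x<(\sqrt3-1)z$ and take $t^2=c^2+1$. For every $a'\ge a$, the set $\mathcal C_{a'}$ misses $\theta$ when $\|X\|^2\le a$. The variable $\|X\|^2$ is asymptotically Normal, with mean $2p+z\sqrt{2p}+o(\sqrt p)$ and variance $(6+o(1))p$. Therefore

$$\mathsf P\{\|X\|^2\le a\}\to\Phi\big(-(x+z)/\sqrt3\big)>\alpha,$$

and $a_p^*\le a$ for all large $p$. □

PROOF OF THEOREM 4.1. Here $p$ and $c$ are fixed. By Lemma 6.5 there is $t_1>c$ such that the coverage exceeds $1-\alpha$ for all $t\ge t_1$ and all $0\le\tau\le c^2q/(2p)$. By Fatou's lemma,

$$G(t,\tau)=\mathsf P\{\|X\|^2>q,\ L+\tau b<c^2\}$$

is lower semicontinuous. By (14), the open set $\{G>1-\alpha\}$ contains $[c,t_1]\times\{0\}$. It therefore contains $[c-\eta,t_1]\times[0,\eta]$ for some $\eta\in(0,c)$. Choose $0<\tau_0\le\min\{\eta,c^2q/(2p)\}$ with $\sqrt{c^2-\tau_0}\ge c-\eta$. Lemma 6.1 covers the remaining values of $t$. □

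PROOF OF THEOREM 4.2. (i) The assumptions give $\psi(b)\le1+C'b$ for some constant $C'$. For large $p$, the squared radius is thus at most $c^2-b\{q-C'(c^2-p)\}<c^2$.

Choose $\lambda\in(0,1)$ and $b_0>0$ such that $\psi(b)\ge1-\lambda b$ on $[0,b_0]$, and put $\tau=q+\lambda(c^2-p)$. For $b\le b_0$, the squared radius is at least $c^2-\tau b$. By (5), Lemma 6.5 applies with a fixed $K$ for all large $p$. If $\varepsilon\le\min\{\varepsilon_0,b_0/C\}$, the event in that lemma implies $\theta\in\mathcal D_\psi$, so

$$\mathsf P\{\theta\in\mathcal D_\psi\}\ge1-\alpha+\varepsilon\,\frac qp\,f_p(c^2)(c^2-p)\Big(\frac qp-\lambda\Big)-C\varepsilon^{3/2}.$$

The coefficient of $\varepsilon$ tends to $(1-\lambda)z\phi(z)>0$. Hence there is $H$ such that, for all large $p$, the coverage exceeds $1-\alpha$ whenever $t^2\ge Hp$.

If higher coverage fails for infinitely many $p$, then along a subsequence the offending means satisfy $t^2/p\to s\in[0,H]$. In Lemma 6.6 we now have $\beta=1/(1+s)\in(0,1]$ and

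$$\sigma^2=(1-2\beta)^2+2\beta(1-\beta)=\kappa(\beta)^2.$$

The lower limit of the coverage is then at least $\Phi(z\psi(\beta)/\kappa(\beta))>1-\alpha$, a contradiction.

(ii) By continuity we may assume that $0<\beta<1$. Take $t^2=p(1-\beta)/\beta$. By Lemma 6.6, the coverage converges to $\Phi(z\psi(\beta)/\kappa(\beta))<1-\alpha$. □

PROOF OF THEOREM 4.3. For large $p$ we have $c^2>p$. Since $-M\log M\le1-M$, the squared radius of $\mathcal E$ is at most $Mc^2+p(1-M)<c^2$.

We show that $\mathcal E\supset\mathcal D_\psi$ for $\psi(b)=1+b$ and all large $p$. This $\psi$ satisfies the assumptions of Theorem 4.2(i), and $\mathcal D_\psi$ has squared radius $c^2-b(p+q-c^2)$. Put $b_*=q/c^2$. For $b\le b_*$ we have $M=1-b$, and the difference of the squared radii is

$$-p(1-b)\log(1-b)-b(2c^2-p-q).$$

This is concave in $b$ and vanishes at $0$. At $b_*$ it is at least

$$(c^2-q)\Big(\frac p{c^2}\log\frac{c^2}{c^2-q}-2\Big),$$

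which is positive for large $p$ by (5). The inclusion therefore holds for $b\le b_*$. For $b\ge b_*$, the radius of $\mathcal E$ is constant while that of $\mathcal D_\psi$ decreases, so it holds there too. □

**7. Discussion.** Theorem 3.1 answers the recentering question for the standard James–Stein estimator in every dimension and at all levels up to 99%. The bound $3(p+1)$ on $c^2$ is not claimed to be sharp. Our proof requires a gain on every ray, whereas domination requires a gain only on average.

The results for variable radius are less explicit. We have not computed $\tau_0$ in Theorem 4.1 or $p_0$ in Theorems 4.2 and 4.3. The computations of Abeysekera and Kabaila (2017) suggest that the empirical Bayes ball is valid at the 95% level for all $p\ge7$, and we have not proved this threshold. Theorem 4.2 also leaves undecided the functions $\psi\ge\kappa$ that touch $\kappa$ on $(0,1]$ or are tangent to it at $0$. These include $\psi\equiv1$, for which the squared radius is the risk estimate plus $c^2-p$.

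## REFERENCES

ABEYSEKERA, W. and KABAILA, P. (2017). Optimized recentered confidence spheres for the multivariate normal mean. *Electron. J. Stat.* **11** 1798–1826.

BERAN, R. (1995). Stein confidence sets and the bootstrap. *Statist. Sinica* **5** 109–127.

BERAN, R. and DÜMBGEN, L. (1998). Modulation of estimators and confidence sets. *Ann. Statist.* **26** 1826–1856.

BERGER, J. (1980). A robust generalized Bayes estimator and confidence region for a multivariate normal mean. *Ann. Statist.* **8** 716–761.

BROWN, L. D. (1966). On the admissibility of invariant estimators of one or more location parameters. *Ann. Math. Statist.* **37** 1087–1136.

BROWN, L. D. and HWANG, J. T. (1989). Universal domination and stochastic domination: U-admissibility and U-inadmissibility of the least squares estimator. *Ann. Statist.* **17** 252–267.

CASELLA, G. and HWANG, J. T. (1983). Empirical Bayes confidence sets for the mean of a multivariate normal distribution. *J. Amer. Statist. Assoc.* **78** 688–698.

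CASELLA, G. and HWANG, J. T. (1987). Employing vague prior information in the construction of confidence sets. *J. Multivariate Anal.* **21** 79–104.

CASELLA, G. and HWANG, J. T. (2012). Shrinkage confidence procedures. *Statist. Sci.* **27** 51–60.

GENOVESE, C. R. and WASSERMAN, L. (2005). Confidence sets for nonparametric wavelet regression. *Ann. Statist.* **33** 698–729.

HWANG, J. T. and CASELLA, G. (1982). Minimax confidence sets for the mean of a multivariate normal distribution. *Ann. Statist.* **10** 868–881.

HWANG, J. T. and CASELLA, G. (1984). Improved set estimators for a multivariate normal mean. *Statist. Decisions* Suppl. **1** 3–16.

JOSHI, V. M. (1967). Inadmissibility of the usual confidence sets for the mean of a multivariate normal population. *Ann. Math. Statist.* **38** 1868–1875.

SAMWORTH, R. (2005). Small confidence sets for the mean of a spherically symmetric distribution. *J. Roy. Statist. Soc. Ser. B* **67** 343–361.

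SHINOZAKI, N. (1989). Improved confidence sets for the mean of a multivariate normal distribution. *Ann. Inst. Statist. Math.* **41** 331–346.

STEIN, C. (1962). Confidence sets for the mean of a multivariate normal distribution. *J. Roy. Statist. Soc. Ser. B* **24** 265–296.

STEIN, C. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* **9** 1135–1151.

TSENG, Y.-L. and BROWN, L. D. (1997). Good exact confidence sets for a multivariate normal mean. *Ann. Statist.* **25** 2228–2258.
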